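# Hypercontractivity with and without logarithmic Sobolev inequalities for nonautonomous Kolmogorov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiuli, Lorenzi and Lunardi proved hypercontractivity of nonautonomous Kolmogorov evolution operators when the drift is strictly dissipative and the diffusion matrix does not depend on the space variable. We remove both restrictions. Under a one-sided Lipschitz condition with an arbitrary constant, we give a necessary and sufficient condition for hypercontractivity on all time intervals. Under their original hypotheses we find the optimal exponent. On long time intervals we need only ellipticity, radial confinement and a growth bound with an optimal power. Their route through the logarithmic Sobolev inequality is unavailable in this generality: we show that an arbitrarily small smooth perturbation of the planar Ornstein–Uhlenbeck operator can destroy that inequality.

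## 1. Introduction

### 1.1 Setting

All times lie in $J=(-\infty,t_*)$, where $t_*\le\infty$. On $\mathbb R^d$ consider
$$L_t=\operatorname{Tr}(Q(t,x)D^2)+\langle b(t,x),\nabla\rangle,\qquad \lambda I\le Q(t,x)\le\Lambda I,\quad \lambda>0,$$
with $Q$ symmetric. The coefficients are locally Hölder continuous, but no constant in our results depends on their Hölder norms.

Under each hypothesis used below, $\langle b(t,x),x\rangle\le C(1+|x|^2)$ locally uniformly in $t$. Hence $L_t$ generates a nonexplosive diffusion $X$, with transition operators $P_{s,t}$. For $f\in C_b$, the function $u(s,x)=P_{s,t}f(x)$ is bounded and continuous for $s\le t$, and it solves $\partial_su+L_su=0$ classically for $s<t$ [KLL, SV]. The notation of [ALL] is obtained by reversing time: $G(t,s)=P_{-t,-s}$.

We fix a tight *evolution system of measures*, that is, a tight family of probability measures with $\mu_sP_{s,t}=\mu_t$. The symbols $\mathbb P,\mathbb E$ refer to the diffusion with these marginals. We write
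$$\|P_{s,t}\|_{q\to p}=\|P_{s,t}\|_{L^q(\mu_t)\to L^p(\mu_s)},\qquad \operatorname{Ent}_tf=\mu_t(f\log f)-\mu_t(f)\log\mu_t(f).$$
Let $\mathcal F$ be the set of bounded Borel functions with positive infimum, $B_R=\{|x|\le R\}$, and $q'=q/(q-1)$.

We use two conditions, the second for $m\ge1$.

**(M)** There are $K\in\mathbb R$ and a matrix field $\sigma$ with $\sigma\sigma^T=2Q$ such that, for all $t,x,y$,
$$2\langle b(t,x)-b(t,y),x-y\rangle+\|\sigma(t,x)-\sigma(t,y)\|_{HS}^2\le2K|x-y|^2 .$$

**(R$_m$)** There are $c_0,R_0>0$ such that $\langle b(t,x),x\rangle\le-c_0|x|^{m+1}$ for all $t$ and all $|x|\ge R_0$.

Finally, let $k\in[1,\Lambda/\lambda]$ be the least constant such that $Q(t,x)\le kQ(t,y)$ for all $t,x,y$. Thus $k=1$ means that $Q$ does not depend on $x$.

### 1.2 Previous results

Suppose that $k=1$ and that (M) holds with $K=-\kappa<0$. The main results of [ALL] are a logarithmic Sobolev inequality (LSI) for $\mu_t$, uniform in $t$, and its consequence
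$$\|P_{s,t}\|_{q\to p}\le1\quad\text{if}\quad p-1\le(q-1)e^{2\kappa(\lambda/\Lambda)(t-s)}.\tag{1.1}$$
The strongest related results that I know are the following.

*Nonautonomous equations.* Angiuli and Lorenzi [AL] studied supercontractivity and ultraboundedness, still with $k=1$. Cheng and Thalmaier [CT] proved hypercontractivity on evolving manifolds under a curvature bound. For $L_t$, that bound involves $D^2Q$, $\partial_tQ$ and $b\cdot\nabla Q$. For constant diffusion, Monmarché, Ren and Wang [MRW] proved time-uniform LSIs for certain perturbations of an autonomous drift. They also treated drifts dissipative outside a ball, provided that the diffusivity is large.

*Autonomous equations with $x$-dependent $Q$.* Under (M) with $K<0$, Talagrand's inequality is due to Djellout, Guillin and Wu [DGW]. Under (M), Wang [W1] proved hypercontractivity at large times if $\mu(e^{r|x|^2})<\infty$ for some $r>K_+/\lambda$. Large-time hyperboundedness is also known under dissipativity at large distances, and so is the LSI when the noise is additive; see [W2, MW, HKR].

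### 1.3 New results

Put $\beta=1$ if $k=1$. If $k>1$, put
$$\beta=\frac{\log N}{\log(1+\varepsilon_0)},\qquad N=\frac{2k^2-1}{k-1},\qquad \varepsilon_0=\frac{\lambda}{4\Lambda(k^2-1)}.$$
Then $\beta\ge1$, and $\beta\to1$ as $k\to1$ with $\Lambda/\lambda$ bounded.

**Theorem A.** *Assume (M), with any $K\in\mathbb R$. The following are equivalent.*

* **(a)** *There is $\delta>0$ such that $\sup_s\mathbb E\exp\big(\delta\int_s^{s+T}|X_r|^2dr\big)<\infty$ for every $T>0$.*
* **(b)** *$\sup_s\|P_{s,s+T}\|_{q\to p}<\infty$ for some $T>0$ and some $1<q<p<\infty$.*
* **(c)** *There are $T>0$ and $\theta<1$ such that $\operatorname{Ent}_s(P_{s,s+T}f)\le\theta\operatorname{Ent}_{s+T}f$ for all $s$ and all $f\in\mathcal F$.*
* **(d)** *There is $c>0$ such that, for all $s<t$ and $p,q>1$,*
$$\|P_{s,t}\|_{q\to p}\le1\quad\text{if}\quad p-1\le(q-1)\exp\big(c\min\{(t-s)^\beta,\ t-s\}\big).$$

*These properties hold under (R$_1$). They also hold if $K<0$, and then $c$ depends only on $K,\lambda,\Lambda,k$. They imply the Talagrand and Poincaré inequalities for $\mu_t$, uniformly in $t$. If $k=1$, they are also equivalent to the uniform LSI:*

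* **(e)** *There is $C$ such that $\operatorname{Ent}_tf\le C\mu_t(|\nabla f|^2/f)$ for all $t$ and all $f\in C_b^1\cap\mathcal F$.*

No relation between $K$ and $c_0$ or $\delta$ is required. The proof also gives the following.

**Corollary.** *On the time interval $[0,\infty)$, assume $k=1$, (M) and (R$_1$). If $m_0$ satisfies an LSI, then $m_t=m_0P_{0,t}$ satisfies an LSI uniformly in $t\ge0$.*

This removes the large-diffusivity condition from the uniform LSI of [MRW, Theorem 1.3]. Indeed, the remaining hypotheses there include (M) and force $b(t,0)$ to be bounded, and so they imply (R$_1$).

**Theorem B.** *Assume (M) with $K=-\kappa<0$, and let $k<q\le p$. Then $\|P_{s,t}\|_{q\to p}\le1$ if*
$$k(p-1)\le(q-k)\Big[1+\frac\lambda\Lambda\big(e^{2\kappa(t-s)}-1\big)\Big].\tag{1.2}$$
*For $k=1$, this range is optimal for all values of $\kappa,\lambda,\Lambda,q$ and $t-s$.*

For $k=1$ and $\lambda<\Lambda$, Bernoulli's inequality shows that (1.2) strictly improves (1.1) for every $t>s$. The long-time rate becomes $2\kappa$ instead of $2\kappa\lambda/\Lambda$.

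**Theorem C.** *Assume (R$_m$) and $|b(t,x)|\le C_0(1+|x|)^{2m-1}$ for some $m\ge1$, but not (M). There are $T,c>0$, depending only on $d,\lambda,\Lambda,m,c_0,C_0,R_0$, such that for $p,q>1$*
$$\|P_{s,t}\|_{q\to p}\le1\quad\text{if}\quad t-s\ge T\ \text{ and }\ p-1\le(q-1)e^{c(t-s)}.$$
*For every $m\geq 1$, this becomes false if $2m-1$ is replaced by a larger power.*

For example, Theorem C covers any uniformly elliptic $Q$ as in §1.1 and any drift with $|b(t,x)+x|\le C+|x|/2$. Under the equivalent conditions of Theorem A, and in Theorem C, we also obtain uniform exponential convergence in entropy and in $L^p$, $1<p<\infty$; see §5.

**Theorem D.** *Let $\varepsilon>0$ and $j\ge1$. There are smooth $a:\mathbb R^2\to(0,\infty)$ and $F:\mathbb R^2\to\mathbb R^2$, with $\|a-1\|_{C_b^j}+\|F\|_{C_b^j}\le\varepsilon$ and $(a,F)\to(1,0)$ at infinity, with the following property. The operator*
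$$L=a(x)\Delta+\langle-x+F(x),\nabla\rangle$$
*has an invariant probability measure $\mu$ for which no defective LSI*
$$\operatorname{Ent}_\mu(f^2)\le C\mu(|\nabla f|^2+f^2),\qquad f\in C_c^\infty,\tag{1.3}$$
*holds. Moreover, (d) fails for $L$ if $\beta$ is replaced by $1$.*

For small $\varepsilon$, this operator satisfies (M) with $K=-1/2$. By Theorem A it is hypercontractive at every positive time. Hypercontractivity without an LSI for the Dirichlet form was known for processes whose symmetrization is not ergodic (see [W2]). The example here is uniformly elliptic and strictly dissipative. It shows that neither (e) nor $\beta=1$ extends to $k>1$, however close $k$ is to $1$. I do not claim that the value of $\beta$ above is optimal for $k>1$.

## 2. Elementary tools

For a probability measure $\nu$, $g\in\mathcal F$ and bounded $\varphi$, the entropy inequality states that
$$\nu(g\varphi)\le\operatorname{Ent}_\nu g+\nu(g)\log\nu(e^\varphi),\tag{2.1}$$
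with equality if $e^\varphi$ is proportional to $g$.

Let $P=P_{s,t}$, $f\in\mathcal F$ and $\mu_t(f)=1$. Jensen's inequality for the probability measure $f(y)P(x,dy)/Pf(x)$ gives
$$P(f^{1/q})\ge Pf\cdot\exp\Big(-\frac{P(f\log f)}{q'\,Pf}\Big).$$
Therefore
$$\mu_s\big(Pf\,\log P(f^{1/q})\big)\ge\operatorname{Ent}_s(Pf)-\tfrac1{q'}\operatorname{Ent}_tf.\tag{2.2}$$
If $\|P\|_{q\to p}\le1$, then (2.1) bounds the left side by $\frac1p\operatorname{Ent}_s(Pf)$. This gives the known implication (see [Sa])
$$\|P_{s,t}\|_{q\to p}\le1\ \Longrightarrow\ \operatorname{Ent}_s(P_{s,t}f)\le\frac{p'}{q'}\operatorname{Ent}_tf.\tag{2.3}$$

**Lemma 1.** *Suppose that $\|P_{s,t}\|_{q_0\to p_0}\le M$, with $M\ge1$ and $1<q_0<p_0<\infty$. Put $\Delta=1/q_0-1/p_0$. Then $\|P_{s,t}\|_{q\to p}\le M$ whenever $p,q>1$ and $p-1\le(1+\Delta)(q-1)$.*

*Proof.* The operator is a contraction on $L^1$ and on $L^\infty$. For $q\ge q_0$, Riesz–Thorin interpolation gives the bound with $p/q=p_0/q_0\ge1+\Delta$. For $q\le q_0$, it gives the bound with $q'/p'=q_0'/p_0'\ge1+\Delta$. In both cases $(p-1)/(q-1)=(p/q)(q'/p')\ge1+\Delta$. Smaller $p$ follow by Hölder's inequality. ∎

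## 3. Local hypercontractivity and Theorem B

Assume (M) in this section and the next. Put $S^\alpha_{r,t}g=\alpha^{-1}\log P_{r,t}e^{\alpha g}$ for $\alpha>0$, and $S^0_{r,t}=P_{r,t}$. The following lemma replaces the gradient estimate of [ALL]. Its proof uses doubling of variables, in the spirit of [IL].

**Lemma 2.** *Let $\alpha_1,\alpha_2\ge0$ and $\gamma\in\mathbb R$ satisfy $\alpha_2Q(v,y)-\alpha_1Q(v,x)\ge\gamma I$ for all $v,x,y$. Let $\rho>0$ solve $\rho'=2K\rho-4\gamma$ on $[r,t]$. If $g_1,g_2\in C_b$ satisfy $g_1(x)-g_2(y)\le|x-y|^2/\rho(t)$ for all $x,y$, then*
$$S^{\alpha_1}_{r,t}g_1(x)-S^{\alpha_2}_{r,t}g_2(y)\le|x-y|^2/\rho(r)\quad\text{for all }x,y.$$

*Proof.* The functions $u_i(v,\cdot)=S^{\alpha_i}_{v,t}g_i$ are bounded and continuous. For $v<t$ they solve
$$\partial_vu_i+L_vu_i+\alpha_i\langle Q\nabla u_i,\nabla u_i\rangle=0.$$
Let $\psi(x)=\log(1+|x|^2)$. Then $|\nabla\psi|\le1$ and $L_v\psi\le C$ for $v\in[r,t]$. For $\epsilon,\eta>0$, the function
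$$\Psi=u_1(v,x)-u_2(v,y)-\frac{|x-y|^2}{\rho(v)}-\epsilon\big(\psi(x)+\psi(y)\big)-\eta(t-v)$$
attains its maximum on $[r,t]\times\mathbb R^{2d}$. Comparison with $\Psi(t,0,0)$ shows that $z=x-y$ is bounded at maximum points, independently of $\epsilon$.

Introduce the degenerate elliptic operator
$$\mathcal L=L_v^x+L_v^y+\sum_{i,j}\big(\sigma(v,x)\sigma(v,y)^T\big)_{ij}\partial_{x_i}\partial_{y_j}.$$
Condition (M) says that $\mathcal L|z|^2\le2K|z|^2$.

Suppose that a maximum point has $v<t$. There $(\partial_v+\mathcal L)\Psi\le0$, and
$$\nabla u_1=2z/\rho+\epsilon\nabla\psi(x),\qquad\nabla u_2=2z/\rho-\epsilon\nabla\psi(y).$$
Substituting these into the equations for $u_1,u_2$ gives
$$(\partial_v+\mathcal L)\Psi\ge(4\gamma+\rho'-2K\rho)\frac{|z|^2}{\rho^2}+\eta-C'\epsilon=\eta-C'\epsilon,$$
with $C'$ independent of $\epsilon\le1$. For small $\epsilon$ this is a contradiction. Thus the maximum is attained at $v=t$, where $\Psi\le0$. Let $\epsilon\to0$ and then $\eta\to0$. ∎

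If $g$ is bounded and Lipschitz, then
$$g(x)-g(y)\le|x-y|^2/\eta+\eta\operatorname{Lip}(g)^2/4\qquad(\eta>0).\tag{3.1}$$
Additive constants commute with $S^\alpha$. Take $\alpha_1=\alpha_2=\gamma=0$ and $\rho(t)=\eta$ in Lemma 2, and optimize over $\eta$. This gives
$$\operatorname{Lip}(P_{s,t}g)\le e^{K(t-s)}\operatorname{Lip}(g).\tag{3.2}$$
For $q>k$, take instead $(\alpha_1,\alpha_2,\gamma)=(1,q,\lambda(q-k))$ and let $\eta\to0$. We obtain a form of Wang's Harnack inequality [W1]:
$$(P_{s,t}f(x))^q\le P_{s,t}(f^q)(y)\,\exp\Big(\frac{q|x-y|^2}{4\lambda(q-k)\int_0^{t-s}e^{-2Kv}dv}\Big).\tag{3.3}$$
This holds first for $f=e^g$, and then for bounded Borel $f\ge0$ by approximation.

Call $(r,s,t;q,p)$ *admissible* if $r<s<t$, $k<q\le p$, and
$$\Lambda(kp-q)\int_r^se^{-2Kv}dv\le\lambda(q-k)\int_s^te^{-2Kv}dv.\tag{3.4}$$
A sufficient condition for (3.4) is
$$\Lambda(kp-q)(s-r)e^{2K_+(t-r)}\le\lambda(q-k)(t-s).\tag{3.5}$$
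The next statement is an analogue of the local hypercontractivity of Bakry, Bolley and Gentil [BBG], without a curvature bound.

**Proposition 3.** *If $(r,s,t;q,p)$ is admissible, then for bounded Borel $f\ge0$, pointwise,*
$$\big[P_{r,s}\big((P_{s,t}f)^p\big)\big]^{1/p}\le\big[P_{r,t}(f^q)\big]^{1/q}.\tag{3.6}$$

*Proof.* Put $\gamma=\lambda(q-k)$ on $[s,t]$ and $\gamma=-\Lambda(kp-q)$ on $[r,s)$. Define
$$\rho(v)=e^{2Kv}\Big(\eta e^{-2Kt}+4\int_v^t\gamma(w)e^{-2Kw}dw\Big).$$
By (3.4), $\rho>0$ on $[r,t]$.

Let $f=e^g$ with $g$ bounded and Lipschitz. Starting from (3.1), apply Lemma 2 on $[s,t]$ with $(\alpha_1,\alpha_2)=(1,q)$. Then apply it on $[r,s]$ with $(\alpha_1,\alpha_2)=(p,q)$. The second application is allowed because
$$qQ(v,y)-pQ(v,x)\ge-(kp-q)Q(v,y)\ge-\Lambda(kp-q)I.$$
At $x=y$ we obtain $S^p_{r,s}S^1_{s,t}g\le S^q_{r,t}g+\eta\operatorname{Lip}(g)^2/4$. Letting $\eta\to0$ gives (3.6). General $f$ follow by approximation in $L^q(P_{r,t}(x,\cdot))$ and Fatou's lemma. ∎

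**Proof of Theorem B.** Condition (1.2) is (3.4) with $r=-\infty$. Hence (3.6) holds for every $r<s$. For bounded Lipschitz $g$, (3.2) and tightness give
$$|P_{r,s}g(0)-\mu_s(g)|\le\int\min\big\{2\|g\|_\infty,\ e^{-\kappa(s-r)}\operatorname{Lip}(g)|y|\big\}\mu_r(dy)\longrightarrow0$$
as $r\to-\infty$. Thus $P_{r,s}(0,\cdot)\to\mu_s$ weakly, and likewise $P_{r,t}(0,\cdot)\to\mu_t$. Passing to the limit in (3.6) for $0\le f\in C_b$ proves the bound.

For optimality, take $d=1$ and $b=-\kappa x$. Take a smooth $Q(v)\in[\lambda,\Lambda]$, equal to $\Lambda$ for $v\le s$ and to $\lambda$ for $v\ge s+\eta$. The measures $\mu_v$ are centred Gaussians. With $\tau=t-s$, their variances satisfy
$$V_s=\Lambda/\kappa,\qquad V_t\longrightarrow\big(\Lambda e^{-2\kappa\tau}+\lambda(1-e^{-2\kappa\tau})\big)/\kappa\quad(\eta\to0).$$
For $f=e^{ax}$, a Gaussian integration gives
$$\log\frac{\|P_{s,t}f\|_{L^p(\mu_s)}}{\|f\|_{L^q(\mu_t)}}=\frac{a^2}2\big[(p-1)e^{-2\kappa\tau}V_s-(q-1)V_t\big].$$
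If (1.2) fails with $k=1$, the bracket is positive for small $\eta$. The operator is then unbounded from $L^q$ to $L^p$. ∎

## 4. From one time scale to all time scales

We show that entropy contraction over one long interval forces hypercontractivity over arbitrarily short intervals. The key point is a doubling inequality for the entropy loss.

**Lemma 4.** *Let $(r,s,t;q,p)$ be admissible.*

1. *For $f\in\mathcal F$, the function $h(v)=\operatorname{Ent}_v(P_{v,t}f)$ satisfies*
$$h(t)-h(s)\ge(1-p'/q')\,(h(t)-h(r)).$$
2. *Let $\delta\in(0,1]$, and suppose that $\operatorname{Ent}_r(P_{r,s}g)\le(1-\delta)\operatorname{Ent}_sg$ for all $g\in\mathcal F$. Then $\|P_{s,t}\|_{q\to\tilde p}\le1$, where $\frac1q-\frac1{\tilde p}=\delta\big(\frac1q-\frac1p\big)$.*

*Proof.* Let $g,\phi\in\mathcal F$ with $\mu_s(g)=1$, and put $\bar g=P_{r,s}g$. Apply (2.1) to $P_{r,s}(x,\cdot)$ with $\varphi=p\log P_{s,t}\phi$, and use (3.6):
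$$P_{r,s}(g\log P_{s,t}\phi)\le\tfrac1p\big[P_{r,s}(g\log g)-\bar g\log\bar g\big]+\tfrac1q\,\bar g\log P_{r,t}(\phi^q).$$
Integrate against $\mu_r$ and apply (2.1) to the last term:
$$\mu_s(g\log P_{s,t}\phi)\le\tfrac1p\operatorname{Ent}_sg+\big(\tfrac1q-\tfrac1p\big)\operatorname{Ent}_r\bar g+\log\|\phi\|_{L^q(\mu_t)}.\tag{4.1}$$

For part 1, normalize $\mu_t(f)=1$, and take $g=P_{s,t}f$ and $\phi=f^{1/q}$. By (2.2),
$$h(s)-\tfrac1{q'}h(t)\le\tfrac1ph(s)+\big(\tfrac1q-\tfrac1p\big)h(r).$$
This is $(h(s)-h(r))/p'\le(h(t)-h(r))/q'$, which is the claim.

For part 2, the right side of (4.1) is at most $\frac1{\tilde p}\operatorname{Ent}_sg+\log\|\phi\|_{L^q(\mu_t)}$. Choose $g$ proportional to $(P_{s,t}\phi)^{\tilde p}$. The equality case of (2.1) gives $\|P_{s,t}\phi\|_{\tilde p}\le\|\phi\|_q$. Positivity and approximation extend this to all $\phi\in L^q$. ∎

**Proof of (c)⇒(d).** By Jensen's inequality $h$ is nondecreasing, so we may assume $T\ge1$. We claim that there are $q>1$ and $c_1>0$ such that, whenever $\tau=t-s\le1$,
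$$\|P_{s,t}\|_{q\to\tilde p}\le1\quad\text{for some }\tilde p\text{ with }\ \tfrac1q-\tfrac1{\tilde p}\ge c_1\tau^\beta.\tag{4.2}$$
Lemma 1 then gives (d) for $\tau\le1$. For $\tau>1$, compose $\lfloor\tau\rfloor\ge\tau/2$ steps of length one and use contractivity on the remaining interval.

*Case $k=1$.* Take $r=s-T$, $q=2$ and $p=2+\tau\lambda e^{-2K_+(T+1)}/(\Lambda T)$. Then (3.5) holds. Lemma 4(2) with $\delta=1-\theta$ gives (4.2).

*Case $k>1$.* Take $q=2k$ and $p=2k^2$. Then $1-p'/q'=1/N$, and (3.5) becomes
$$(s-r)e^{2K_+(t-r)}\le2\varepsilon_0(t-s).$$
Choose $\tau_0,\varepsilon_1\in(0,1]$ so that this holds in both of the following situations:

* $t-s\le\tau_0$ and $s-r=\varepsilon_0(t-s)$;
* $t-s\le T$ and $s-r=\varepsilon_1(t-s)$.

Fix $t$ and $f\in\mathcal F$, and put $D(\tau)=h(t)-h(t-\tau)$. This function is nondecreasing. Lemma 4(1) gives
$$D((1+\varepsilon_0)\tau)\le ND(\tau)\quad(\tau\le\tau_0),\qquad D((1+\varepsilon_1)\tau)\le ND(\tau)\quad(\tau\le T).$$
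Iterating the first inequality yields $D(\tau_0)\le N(\tau_0/\tau)^\beta D(\tau)$ for $\tau\le\tau_0$. A fixed number of applications of the second yields $D(T)\le CD(\tau_0)$. By (c), $D(T)\ge(1-\theta)h(t)$. Hence, for some $c_2\in(0,1)$ independent of $t$ and $f$,
$$\operatorname{Ent}_{t-\tau}(P_{t-\tau,t}f)\le(1-c_2\tau^\beta)\operatorname{Ent}_tf\qquad(0<\tau\le1).$$
Now let $\tau=t-s\le1$, and use this estimate on the *preceding* interval $[s-\varepsilon_1\tau,s]$. Lemma 4(2) with $\delta=c_2(\varepsilon_1\tau)^\beta$ gives (4.2). ∎

The resulting constant $c$ depends only on $T,\theta,K,\lambda,\Lambda,k$.

## 5. Hypercontractivity from return times

In this section (M) is not assumed. For a fixed $m\ge1$, consider the following two conditions.

**(H$_m$)** There are $q>1$ and $C>0$ such that, for each $R\ge1$, there is $\tau_R\in[0,\frac12]$ with
$$(P_{r,t}f(x))^q\le e^{CR^{2m}}P_{r-\tau_R,t}(f^q)(y)$$
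for all $x,y\in B_R$, all $t-r\ge\frac12$, and all bounded Borel $f\ge0$.

**(I$_m$)** There is $\delta>0$ such that $M_T:=\sup_s\mathbb E\exp\big(\delta\int_s^{s+T}|X_r|^{2m}dr\big)<\infty$ for every $T$.

The usual argument integrates a Harnack inequality against the invariant measure. This requires a small Harnack constant. We use it only when the process visits a ball, which allows any constant.

**Proposition 5.** *Assume (H$_m$).*

1. *(I$_m$) implies (b).*
2. *If (b) holds, there is $T$ such that, for all $s$, $\|P_{s,s+T}\|_{2\to4}\le1$, and $\|P_{s,s+T}f\|_2\le\frac12\|f\|_2$ whenever $\mu_{s+T}(f)=0$.*

*All constants depend only on those in the hypotheses and on the modulus of tightness.*

*Proof of 1.* Choose $R_1\ge1$ with $\mu_r(B_{R_1})\ge\frac12$ for all $r$. Let $t=s+T+1$ and $0\le f\in C_b$, with $\mu_t(f^q)=1$. For $R\ge R_1$, integrate (H$_m$) over $y\in B_R$ against $\mu_{r-\tau_R}$. This gives
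$$P_{r,t}f(x)\le\ell(R):=2e^{CR^{2m}}\qquad(x\in B_R,\ s\le r\le s+T).$$
Let $\zeta$ be the first time $r\ge s$ at which $X_r\in B_R$. Optional stopping for the martingale $P_{r,t}f(X_r)$ gives
$$P_{s,t}f(X_s)\le\ell(R)+\mathbb E\big[f(X_t)1_{\{\zeta>s+T\}}\mid X_s\big].$$
By Hölder's and Markov's inequalities,
$$\mu_s\big((P_{s,t}f-\ell(R))_+\big)\le\mathbb P(\zeta>s+T)^{1/q'}\le\big(M_Te^{-\delta TR^{2m}}\big)^{1/q'}.$$
Fix $T$ with $\delta T\ge2qq'C$. Then $\mu_s((P_{s,t}f-\ell)_+)\le C'\ell^{-2q}$ for all $\ell\ge\ell(R_1)$. The left side is at most $1$ for every $\ell\ge0$. Therefore
$$\mu_s\big((P_{s,t}f)^{2q}\big)=2q(2q-1)\int_0^\infty\ell^{2q-2}\mu_s\big((P_{s,t}f-\ell)_+\big)\,d\ell$$
is bounded uniformly in $s$ and $f$.

*Proof of 2.* We use a quantitative form of the positivity-improving argument of Aida [Ai] and Hino [Hi], followed by Glimm's argument [Gl]. By Lemma 1 and composition, there are $T_1,M\ge1$ with $\|P_{s,s+T_1}\|_{2\to4}\le M$ for all $s$. Put $t=s+T_1$.

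We first show that for each $\epsilon>0$ there is $\omega(\epsilon)>0$, independent of $s$, such that
$$\mu_s(A_0)\ge\epsilon,\quad\mu_t(A_1)\ge\epsilon\quad\Longrightarrow\quad\mathbb P(X_s\in A_0,\ X_t\in A_1)\ge\omega(\epsilon).\tag{5.1}$$
Choose $R\ge1$ with $\mu_r(B_R^c)\le\epsilon/3$ for all $r$. Since $\mu_{s+\tau_R}(P_{s+\tau_R,t}1_{A_1})\ge\epsilon$, some $x\in B_R$ has $P_{s+\tau_R,t}1_{A_1}(x)\ge\epsilon/2$. By (H$_m$), $P_{s,t}1_{A_1}\ge(\epsilon/2)^qe^{-CR^{2m}}$ on $B_R$. Integrating over $A_0\cap B_R$ proves (5.1).

Now let $\mu_t(f)=0$, $\|f\|_2=1$ and $g=P_{s,t}f$. Suppose that $\|g\|_2^2\ge\frac12$, and put $a=2^{-7/2}M^{-2}$. Hölder's inequality gives $\|g\|_1\ge\|g\|_2^3/\|g\|_4^2\ge4a$. Since $g$ has mean zero,
$$\mu_t(f_-)\ge\mu_s(g_-)=\mu_s(g_+)\ge2a.$$
By Cauchy–Schwarz, $\mu_s(g>a)\ge a^2$ and $\mu_t(f<0)\ge a^2$. Hence (5.1) gives
$$1-\|g\|_2^2=\mathbb E\big[(f(X_t)-g(X_s))^2\big]\ge a^2\omega(a^2).$$
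Thus, on mean-zero functions, $P_{s,s+T_1}$ has $L^2$ norm at most some $\vartheta<1$ independent of $s$.

Take $T=(n+1)T_1$ with $M\vartheta^n\le\frac12$. Write any $f\in L^2(\mu_{s+T})$ as $\bar f+f_0$, where $\bar f$ is its mean. Then $\eta:=\|P_{s,s+T}f_0\|_4\le\frac12\|f_0\|_2$, and
$$\|P_{s,s+T}f\|_4^4\le\bar f^4+6\bar f^2\eta^2+4|\bar f|\eta^3+\eta^4\le(\bar f^2+4\eta^2)^2\le\|f\|_2^4 .\qquad∎$$

Iterating part 2 and using (2.3) gives uniform exponential convergence in entropy and in $L^2$. Interpolation extends it to $L^p$, $1<p<\infty$.

**Lemma 6.** *Under (R$_m$), a tight evolution system exists, and every such system satisfies (I$_m$). The constants and the modulus of tightness depend only on $d,\Lambda,m,c_0,R_0$.*

*Proof.* Let $\chi$ be smooth and nondecreasing, zero on $[0,R_0]$, and equal to $r^{m+1}$ for large $r$. Put $\Phi(x)=e^{\epsilon\chi(|x|)}$. The drift term in $L_t\Phi$ is nonpositive everywhere. For large $|x|$,
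$$L_t\Phi/\Phi\le\big[\Lambda\epsilon^2(m+1)^2-\epsilon(m+1)c_0\big]|x|^{2m}+C|x|^{m-1}.$$
So, for each sufficiently small $\epsilon>0$, there are $\delta,C_1,C_2>0$ such that
$$L_t\Phi\le(C_1-\delta|x|^{2m})\Phi\le C_2-\Phi.$$
Existence follows from [KLL, Theorem 5.4], which produces a tight evolution system from such a Lyapunov function.

Itô's formula and localization give $P_{s,t}\Phi\le e^{-(t-s)}\Phi+C_2$. Hence
$$\mu_t(\Phi\wedge n)\le C_2+\mu_s\big((e^{-(t-s)}\Phi)\wedge n\big).$$
Let $s\to-\infty$, using tightness, and then $n\to\infty$. This gives $\mu_t(\Phi)\le C_2$.

Finally, $\Phi(X_r)\exp\int_s^r(\delta|X_v|^{2m}-C_1)\,dv$ is a supermartingale, and $\Phi\ge1$. Thus $M_T\le C_2e^{C_1T}$. ∎

## 6. Proofs of Theorem A and the Corollary

Under (M), condition (H$_1$) holds with $q=2k$ and $\tau_R=0$. For $t-r=\frac12$ this is (3.3), and longer intervals follow by Jensen's inequality. Proposition 5 and (2.3) therefore give (a)⇒(b)⇒(c). Section 4 gives (c)⇒(d), and (d)⇒(b) is immediate.

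Under (R$_1$), Lemma 6 gives (a). If $K<0$, Theorem B with $q=2k$, $p=4k$ and (2.3) give (c), with constants depending only on $K,\lambda,\Lambda,k$.

**Talagrand's and Poincaré's inequalities.** Assume (c), and put $P=P_{t-T,t}$. Apply Lemma 2 with $(\alpha_1,\alpha_2,\gamma)=(1,0,-\Lambda)$ and $\rho(t-T)=1$. The number $A=\rho(t)$ does not depend on $t$. We find that $\log Pe^{g_1}\le Pg_2$ whenever $g_1,g_2\in C_b$ and $g_1(x)-g_2(y)\le|x-y|^2/A$. By the entropy inequality and Kantorovich duality,
$$W_2^2(\nu,P(x,\cdot))\le A\,H(\nu\mid P(x,\cdot))\quad\text{for all }\nu,x.\tag{6.1}$$
Here $W_2$ is the Wasserstein distance and $H$ is relative entropy.

Let $\nu=g\mu_t$ be a probability measure with $g\in\mathcal F$, and put $\nu'=((Pg)\mu_{t-T})P$. Apply (6.1) to $gP(x,\cdot)/Pg(x)$, and average over $x$ against $(Pg)\mu_{t-T}$. By convexity of $W_2^2$,
$$W_2^2(\nu,\nu')\le A\big(\operatorname{Ent}_tg-\operatorname{Ent}_{t-T}Pg\big)\le A\,H(\nu\mid\mu_t).$$
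The density of $\nu'$ with respect to $\mu_t$ again belongs to $\mathcal F$. By Jensen's inequality and (c),
$$H(\nu'\mid\mu_t)\le\operatorname{Ent}_{t-T}Pg\le\theta H(\nu\mid\mu_t).$$
Iterate the map $\nu\mapsto\nu'$. The iterates converge to $\mu_t$ by Pinsker's inequality. The triangle inequality and lower semicontinuity of $W_2$ give
$$W_2^2(\nu,\mu_t)\le A(1-\sqrt\theta)^{-2}H(\nu\mid\mu_t).$$
Truncation extends this to all $\nu$, which is Talagrand's inequality. It implies the Poincaré inequality and Gaussian concentration, with constants depending only on its own constant [OV]. Together with tightness, it gives
$$\sup_t\mu_t(e^{\delta_0|x|^2})<\infty\quad\text{for some }\delta_0>0.\tag{6.2}$$

**(c) and (d) imply (a).** Choose $p>2$ with $\|P_{r,r+1}\|_{2\to p}\le1$ for all $r$, and define $a$ by $\frac1a+\frac1p=\frac12$. Put $\delta=\delta_0/a$ and $G=e^{\delta|x|^2}$. By (6.2) and Hölder's inequality, the operators $f\mapsto G\,P_{r,r+1}f$ are uniformly bounded from $L^2(\mu_{r+1})$ to $L^2(\mu_r)$. Also, $G$ is uniformly bounded in $L^2(\mu_r)$. The Markov property gives
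$$\mathbb E\prod_{i=0}^{n-1}G(X_{r+i})\le M^n,$$
with $M$ independent of $r$ and $n$. Now write
$$\int_s^{s+T}|X_r|^2dr=\int_0^1\sum_{i\ge0:\ u+i\le T}|X_{s+u+i}|^2\,du.$$
Jensen's inequality in $u$ proves (a).

**The LSI.** Let $f\in C_b^1\cap\mathcal F$, $u_v=P_{v,t}f$ and $h(v)=\operatorname{Ent}_vu_v$. By (3.2), $u_v\in C_b^1\cap\mathcal F$. Itô's formula for the bounded martingale $u_v(X_v)$ gives
$$h(t)-h(s)=\int_s^t\mu_v\Big(\frac{\langle Q\nabla u_v,\nabla u_v\rangle}{u_v}\Big)dv.\tag{6.3}$$
If (e) holds, then $h(t)-h(t-1)\ge(\lambda/C)h(t-1)$. This gives (c), after approximation.

Conversely, let $k=1$. Two solutions driven by the same noise satisfy $|X_t-Y_t|\le e^{K(t-v)}|X_v-Y_v|$. Hence $|\nabla u_v|\le e^{K(t-v)}P_{v,t}|\nabla f|$, and by Cauchy–Schwarz
$$|\nabla u_v|^2/u_v\le e^{2K(t-v)}P_{v,t}(|\nabla f|^2/f).\tag{6.4}$$
As in the Bakry–Émery argument used in [ALL, MRW], (6.3) now yields
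$$h(t)-h(s)\le\Lambda\Big(\int_0^{t-s}e^{2Kv}dv\Big)\mu_t(|\nabla f|^2/f).\tag{6.5}$$
Under (c), the left side is at least $(1-\theta)h(t)$ when $s=t-T$. This proves (e) and completes the proof of Theorem A. ∎

**Proof of the Corollary.** An LSI implies a finite Gaussian moment. So $m_0(\Phi)<\infty$ for the function $\Phi$ of Lemma 6, with $m=1$ and $\epsilon$ small. The proof of that lemma gives $\sup_{t\ge0}m_t(\Phi)<\infty$, and hence tightness and (I$_1$) for $s\ge0$.

Since $\tau_R=0$, the proof of Proposition 5 uses no time earlier than $s$. Thus (c) holds for $s\ge0$, and (6.5) gives a uniform LSI for $t\ge T$. For $t\le T$, use (6.5) with $s=0$, and bound $h(0)$ by the LSI for $m_0$ and (6.4). ∎

## 7. Proof of the estimate in Theorem C

We use the Krylov–Safonov Harnack inequality [KS], after scaling and time reversal, in the following form. There is $C_H=C_H(d,\lambda,\Lambda)>1$ with this property. Suppose that $u\ge0$ is a classical solution of $\partial_vu+L_vu=0$ near $[r-2\ell^2,r+\ell^2]\times\overline B(x,2\ell)$, and that $\ell|b|\le1$ on this set. Then
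$$u(r,x)\le C_H\,u(r-\ell^2,y)\qquad\text{for }|y-x|\le\ell.\tag{7.1}$$

Let $R\ge1$, and set
$$C_3=\max\{8,\ 2C_03^{2m-1}\},\qquad n=\lceil C_3R^{2m}\rceil,\qquad\ell=2R/n,\qquad\tau_R=n\ell^2.$$
Since $m\ge1$, we have $\ell\le\frac14$ and $\tau_R=4R^2/n\le\frac12$. On $B_{R+1}$ we have $\ell|b|\le\ell C_0(3R)^{2m-1}\le1$.

Let $0\le f\in C_b$, $t-r\ge\frac12$ and $x,y\in B_R$. Apply (7.1) $n$ times to $u(v,\cdot)=P_{v,t}f$, along the segment from $x$ to $y$. This gives
$$P_{r,t}f(x)\le C_H^{\,n}P_{r-\tau_R,t}f(y).$$
This is an inequality between measures, so it extends to Borel $f\ge0$. Squaring and using Jensen's inequality gives (H$_m$) with $q=2$.

Lemma 6 gives (I$_m$). Proposition 5 then gives $\|P_{s,s+T}\|_{2\to4}\le1$ for all $s$, with $T$ depending only on the stated parameters. Lemma 1 and composition prove the estimate, with $c=\log(5/4)/(2T)$. ∎

## 8. Counterexamples

**Lemma 7.** *Let $\mu=Z^{-1}e^{-V}dx$ be a probability measure, with $V$ smooth. Suppose that there are balls $U_n$ of radius $\frac12$ such that*
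$$\frac{\inf_{U_n}V}{1+\sup_{U_n}|\nabla V|^2}\longrightarrow\infty .$$
*Then (1.3) fails for every $C$.*

*Proof.* Let $\omega_n\in C_c^\infty(U_n)$ be translates of one function, with $\int\omega_n^2\,dx=1$. Put $f_n=Z^{1/2}\omega_ne^{V/2}$. Then $\mu(f_n^2)=1$, and
$$\operatorname{Ent}_\mu(f_n^2)\ge\inf_{U_n}V-C',\qquad\mu(|\nabla f_n|^2)=\int\big|\nabla\omega_n+\tfrac12\omega_n\nabla V\big|^2dx\le C'+\sup_{U_n}|\nabla V|^2.\qquad∎$$

### Optimality in Theorem C

Let $M>2m-1$; in particular $M>m$. Choose a smooth even $V$ on $\mathbb R$ such that

* $x^m\le V'(x)\le x^M$ for $x\ge1$;
* $V'(x)=x^m$ on $[4n,4n+1]$ and $V'(x)=x^M$ on $[4n+2,4n+3]$, for $n\ge1$.

The drift $b=-V'$ satisfies (R$_m$) and $|b|\le C(1+|x|)^M$. On $U_n=(4n,4n+1)$, for large $n$, we have $V\ge cn^{M+1}$ and $|V'|^2\le Cn^{2m}$. By Lemma 7, (1.3) fails.

The semigroup generated by $\partial_x^2-V'\partial_x$ is symmetric. For a symmetric diffusion semigroup, boundedness from $L^q$ to $L^p$ at one time, for some $1<q<p$, implies a defective LSI [BGL, §5.2]. So this semigroup is not hyperbounded at any time. ∎

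### Proof of Theorem D

Identify $\mathbb R^2$ with $\mathbb C$. We regard gradients as complex numbers, and $\langle\cdot,\cdot\rangle$ remains the real inner product. We will construct $V$ so that $z/\nabla V$ has real part close to $1$, although $|\nabla V|$ is sometimes much smaller than $|z|$.

**Step 1: a slowly turning gradient.** Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Define
$$\Gamma_n(u)=\frac1{1+in\chi(u)},\qquad\phi_n(y)=\big\langle\Gamma_n(\eta_n\log|y|)-1,\ y\big\rangle,\qquad \phi_n(0)=0,$$
with $\eta_n>0$ to be chosen. The function $\phi_n$ is smooth, because it is linear near $0$. It vanishes for $|y|\ge1$, and $|\phi_n|\le1$. Moreover,
$$\big|1+\nabla\phi_n(y)-\Gamma_n(\eta_n\log|y|)\big|\le\eta_n\|\Gamma_n'\|_\infty.$$
The range of $\Gamma_n$ is a compact subset of $\{\xi\ne0:\operatorname{Re}(1/\xi)=1\}$. Given $\epsilon\in(0,\frac14)$, we can therefore choose $\eta_n$ so small that, everywhere,
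$$1+\nabla\phi_n\ne0,\qquad\Big|\operatorname{Re}\frac1{1+\nabla\phi_n}-1\Big|\le\frac\epsilon n.\tag{8.1}$$
Note also that $1+\nabla\phi_n=1/(1+in)$ for $|y|\le e^{-1/\eta_n}$.

**Step 2: the potential.** For large real numbers $R_n\uparrow\infty$, put $\ell_n=\sqrt{R_n}$ and
$$V(z)=\frac{|z|^2}2+\sum_{n\ge1}R_n\ell_n\,\phi_n\Big(\frac{z-R_n}{\ell_n}\Big).$$
We require the closed discs $D_n=\{|z-R_n|\le\ell_n\}$ to be disjoint and to avoid $0$. We also require $\ell_ne^{-1/\eta_n}\ge1$. The $n$-th term of the sum is at most $R_n^{3/2}$ in modulus, so we may further assume that $V\ge|z|^2/4$.

On $D_n$, with $y=(z-R_n)/\ell_n$, define
$$w(z)=\frac z{\nabla V(z)}=\frac{1+y/\ell_n}{1+y/\ell_n+\nabla\phi_n(y)}.$$
Put $w=1$ outside the discs. For fixed $n$, as $R_n\to\infty$, the right side converges to $1/(1+\nabla\phi_n(y))$ on $|y|\le1$, together with all its $y$-derivatives. Each $z$-derivative contributes an additional factor $1/\ell_n$.

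Write $w=a+ig$. By (8.1), we can choose $R_n$ so large that, on $D_n$:

* the denominator does not vanish, and $|a-1|\le2\epsilon/n$;
* all derivatives of $w$ of orders $1,\dots,j+1$ are at most $\epsilon/n$ in modulus.

Then $w$ is smooth on $\mathbb C$, and $w\nabla V=z$ everywhere.

**Step 3: the operator.** Let $\bar w$ act on vectors by complex multiplication, and define
$$Lf=e^V\operatorname{div}\big(e^{-V}\bar w\nabla f\big).$$
We have $\langle\nabla V,\bar w\nabla f\rangle=\langle w\nabla V,\nabla f\rangle=\langle z,\nabla f\rangle$ and $\operatorname{div}(i\nabla f)=0$. Hence
$$Lf=a\Delta f+\langle-z+F,\nabla f\rangle,\qquad F=\nabla a+i\nabla g.$$
For small $\epsilon$, the coefficients $a,F$ have the required bounds and limits.

The probability measure $\mu\propto e^{-V}dx$ satisfies $\mu(Lf)=0$ for $f\in C_c^\infty$. The martingale problem for $L$ is well posed, so $\mu$ is invariant by Echeverría's theorem [EK, Theorem 4.9.17].

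**Step 4: failure of the LSI.** On $|z-R_n|\le1$ we have
$$\nabla V=\frac{R_n}{1+in}+(z-R_n).$$
There $|\nabla V|\le R_n/n+1$, whereas $V\ge(R_n-1)^2/4$. Lemma 7 shows that (1.3) fails.

**Step 5: failure of $\beta=1$.** Let $P_\tau$ be the semigroup of $L$, and suppose that (d) holds with $\beta=1$. Then $\|P_\tau\|_{2\to2+c\tau}\le1$ for all $\tau>0$. By (2.3),
$$\operatorname{Ent}_\mu(P_\tau f)\le\frac{2+c\tau}{2+2c\tau}\operatorname{Ent}_\mu f.$$
Take $f=u^2+\eta$, with $u\in C_c^\infty$ and $\eta>0$. Since $(P_\tau f-f)/\tau\to Lf$ boundedly and pointwise, we may differentiate at $\tau=0$. This gives
$$\frac c2\operatorname{Ent}_\mu f\le-\mu(Lf\,\log f)=\mu\big(a|\nabla f|^2/f\big)\le4\|a\|_\infty\,\mu(|\nabla u|^2).$$
Letting $\eta\to0$ contradicts Step 4. ∎
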